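\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{defn}[prop]{Definition}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4
  \end{smallmatrix}\right)}

\begin{document}

\title{A short proof that the comb of origami curves in $M_3$
has three dimensional closure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Herrlich and Schmith\"usen proved that certain origami curves crossing
the curve of the quaternion origami are dense in a three dimensional
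Hurwitz space. We deduce this from a normal form for the coverings and
one explicit shear of the torus.\\
The normal form also yields, in a few lines, their description of the
Veech groups of these origamis for torsion points of odd order.
\end{abstract}

An {\it origami} is a finite covering of the square torus with at most
one branch point. Its affine deformations sweep out an algebraic curve
in moduli space. In \cite{WMS}, Herrlich and Schmith\"usen attached to
each torsion point $P$ of order at least $3$ an origami $D_P$ of genus
$3$ whose curve meets that of the quaternion origami. The main theorem
of their paper \cite{comb} says that this ``comb'' of curves is dense in
a three dimensional Hurwitz space $H$ of double coverings of elliptic
curves. Their second theorem computes the Veech group of $D_P$ for $P$
of odd order and in general position. We give short proofs of both.

The density proof in \cite{comb} has two substantial steps. The branch
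points are moved into position by a conjugacy lemma in
$\SL(\mathbb{F}_p)$, with cases according to $p$ modulo $4$. The
monodromy is then matched by computing how automorphisms of the free
group $F_2$ permute four subgroups. Here neither step is needed. A
covering in $H$ is determined by its branch points and one point of
order $2$. An even shear of the torus fixes this point, and an explicit
formula shows that such shears already bring the branch points close to
any prescribed position.

Several ingredients have earlier sources. The normal form is the
classical presentation of these curves as fibre products of two elliptic
curves over $\PP^1$, see \cite{HLP} and \cite[Section~6]{Kat}. Recording
the fixed points of an involution over the $2$-torsion points is the
idea behind the invariant of Kani \cite{Kani} and Hubert--Leli\`evre
\cite{HL}. The fact that affine maps of $D_P$ fix a point of order $2$,
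and the determinant argument that ends the proof of Theorem~\ref{vg},
come from \cite{comb}. The effect of shears on branch points is studied
much more generally, by ergodic methods, in \cite{EMM}. Orbit closures
in a Hurwitz space of genus three translation surfaces are also the
subject of the thesis \cite{Pe}, whose arguments we have not been able
to compare with ours.

Section~\ref{origamis} recalls the definitions. Section~\ref{H} contains
the density theorem and the resulting description of the closure in
$M_3$. Section~\ref{VG} treats the Veech groups. No result of
\cite{comb} is used.

\section{Origami curves and the comb}
\label{origamis}

In this section we fix the notation and introduce the origamis $D_P$.

\subsection{Origami curves and Veech groups}

Let $T=\RR^2/\ZZ^2$, with origin $O$. We write $[n]$ for multiplication
by $n$ and $T[n]$ for its kernel. The group $\SL(\ZZ)$ acts on $T$. Put
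\[
S=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
M=(\tfrac12,\tfrac12)\in T.
\]
The fixed points of $S$ are $O$ and $M$. For $t$ in the upper half plane
$\HH$, let $E_t$ be $T$ with the complex coordinate $z=u_1+tu_2$. Thus
$S$ is multiplication by $i$ on $E_i$, the curve called $E_{-1}$ in
\cite{comb}.

An origami $D$ is a finite connected covering $X\to T$ branched at most
over $O$. The complement $X^*$ of the fibre over $O$ inherits
translation charts from $T$. Composing all charts with an orientation
preserving linear map gives a new complex structure on $X$, which we
call a {\it deformation} of $D$. The deformations form the {\it origami
curve} $C(D)$ in moduli space. The {\it Veech group} $\Gamma(D)$
consists of the derivatives of the orientation preserving affine
diffeomorphisms of $X^*$. It is a subgroup of $\SL(\ZZ)$, see \cite{Sch}.

\subsection{The origamis $D_P$}
\label{dp}

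The curve of the quaternion origami consists of the smooth quartics
\[
W_\lambda:\ y^4=x(x-1)(x-\lambda),\qquad \lambda\neq0,1.
\]
The automorphism $c(x,y)=(x,iy)$ has four fixed points, and $c^2$ has no
others. The following construction from \cite[Sections~2 and~3.1]{WMS}
serves only to define the objects of the theorems.

\begin{known}
Let $P\in T$ have finite order $n\ge3$. Then some $W_\lambda$ admits a
holomorphic map $\kappa:W_\lambda\to E_i$ of degree $2$ that is branched
exactly over $\pm P,\pm SP$ and satisfies
$\kappa\circ c=S^{\pm1}\circ\kappa$.
\end{known}

The origami $D_P$ is $[n]\circ\kappa$. Observe that $c^2$ is a lift of
$[-1]$. Its four fixed points are fixed by $c$, so they lie over the
fixed points of $S$. Hence they are exactly the four points over $O$
and $M$.

\section{The Hurwitz space $H$}
\label{H}

As in \cite{comb}, let $H$ be the Hurwitz space of double coverings
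$\kappa:X\to E$ of elliptic curves that are branched over four distinct
points $\pm P,\pm Q$, and for which $[-1]$ has a lift $\tau$ with exactly
four fixed points. Its points are the isomorphism classes of the pairs
$(X,\sigma)$, where $\sigma$ is the deck involution. In the complex
topology of $H$, a covering varies continuously if $E$ and the branch
points do and the monodromy stays constant. Since $X$ has genus $3$,
forgetting $\sigma$ gives a morphism $\pi:H\to M_3$.

\subsection{A normal form}

Let $\Omega\subset T\times T$ be the open set of pairs $(P,Q)$ for which
the four points $\pm P,\pm Q$ are distinct.

\begin{defn}
Let $(P,Q)\in\Omega$. A double covering of $T$ has {\em type $(P,Q)$} if
it is branched exactly over $\pm P,\pm Q$ and if $[-1]$ has a lift $\tau$
whose fixed points are exactly the points over $O$ and $M$.
\end{defn}

This is a topological condition. By Section~\ref{dp}, the covering
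$\kappa$ that defines $D_P$ has type $(P,SP)$.

\begin{prop}
\label{normal}
{\bf a)} Let $t\in\HH$ and $(P,Q)\in\Omega$, and let $\wp$ be the
Weierstrass function of $E_t$. Up to isomorphism over $E_t$ there is
exactly one covering of type $(P,Q)$, namely the compact Riemann surface
of
\begin{equation}
\label{eq}
w^2=(\wp(z)-\wp(M))\,(\wp(z)-\wp(P))\,(\wp(z)-\wp(Q)).
\end{equation}
{\bf b)} Sending $(t,P,Q)$ to this covering defines a continuous
surjection $\Phi:\HH\times\Omega\to H$.
\end{prop}

\begin{proof}
a) The right hand side of (\ref{eq}) has divisor
$(P)+(-P)+(Q)+(-Q)+2(M)-6(O)$, so the branch points are $\pm P,\pm Q$.
The lift $\tau(z,w)=(-z,-w)$ can have fixed points only over $T[2]$. At
$O$ and at $M$, each branch of $w$ has odd order and an even square, so
it is an odd function of the centred coordinate. Hence $\tau$ fixes the
points over $O$ and $M$. Over the other two points of $T[2]$ we have
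$w\ne0,\infty$, and $\tau$ exchanges the sheets.

Conversely, let $\kappa:X\to E_t$ have type $(P,Q)$. The deck
transformation $\tau^2$ fixes an unramified point, so it is the identity.
Thus the lifts $1,\sigma,\tau,\sigma\tau$ of $[\pm1]$ form a Klein four
group, with quotient map $\wp\circ\kappa:X\to\PP^1$. The double covering
$X/\langle\sigma\tau\rangle\to\PP^1$ is branched exactly at the images of
the fixed points of $\sigma$ and of $\tau$. These images are
$\wp(P),\wp(Q)$ and $\wp(M),\infty$. Its equation is therefore
\[
w^2=(x-\wp(M))(x-\wp(P))(x-\wp(Q)).
\]
As a function on $X$, $w$ satisfies (\ref{eq}) and $w\circ\sigma=-w$. So
it generates the quadratic extension $\CC(X)/\CC(E_t)$.

b) The monodromy of (\ref{eq}) along a loop avoiding $O,M,\pm P,\pm Q$ is
the parity of the winding number of the right hand side. This is locally
constant in $(t,P,Q)$, so $\Phi$ is continuous.

Now let $\kappa:X\to E$ be any covering in $H$. No $2$-torsion point is a
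branch point, and over each of them $\tau$ fixes both points or none.
So the fixed points of $\tau$ fill the fibres over two $2$-torsion
points. Take one of these as the new origin; this does not change the map
$[-1]$. Since $\SL(\ZZ)$ is transitive on the points of order $2$, we can
identify $E$ with some $E_t$ so that the other one becomes $M$. By a),
the covering lies in the image of $\Phi$.
\end{proof}

\subsection{Density of the origami curves}

Let $R$ be a torsion point of order at least $3$, and let $\kappa:X\to T$
be the double covering that defines $D_R$. The maps $\sigma$ and $\tau$
have derivatives $I$ and $-I$, so they are holomorphic on every
deformation of $D_R$. The deformations, together with $\sigma$, therefore
form a curve $C_R\subset H$ with $\pi(C_R)=C(D_R)$.\footnote{In
\cite{comb}, $C_R$ denotes the full preimage of $C(D_R)$. It contains our
$C_R$, so Theorem~\ref{dense} holds for it as well.}

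Suppose that $A\in\SL(\ZZ)$ fixes $M$. As $A$ commutes with $[-1]$, the
covering $A\circ\kappa$ has type $(AR,ASR)$, with the same $\sigma$ and
$\tau$. The complex structure that it pulls back from $E_t$ is a
deformation of $D_R$: the charts are composed with $A$ and then with
$(u_1,u_2)\mapsto u_1+tu_2$. Proposition~\ref{normal}\,a) gives
\begin{equation}
\label{oncurve}
\Phi(t,AR,ASR)\in C_R\qquad
\text{for all $t\in\HH$, whenever $AM=M$.}
\end{equation}

\begin{thm}
\label{dense}
As $R$ runs through the torsion points of order at least $3$, the curves
$C_R$ fill a dense subset of $H$. This holds in the complex topology, and
hence in the Zariski topology.
\end{thm}

\begin{proof}
By Proposition~\ref{normal}\,b) it suffices to approximate $\Phi(t,P,Q)$
when $P=(p_1,p_2)$ and $Q=(q_1,q_2)$ have rational coordinates. Let $m$
be a positive even integer such that $mp_2$ and $mq_2$ are integers. Put
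\[
A=\begin{pmatrix}1&m\\0&1\end{pmatrix},\qquad
v=\begin{pmatrix}q_1+p_2\\p_1-q_2\end{pmatrix},\qquad
R=\begin{pmatrix}q_2\\p_2\end{pmatrix}+\frac vm .
\]
Then $R$ is a torsion point, and $AM=M$ because $m$ is even. Modulo
$\ZZ^2$ we find
\begin{align*}
AR&=\begin{pmatrix}q_2+mp_2+(p_1-q_2)\\p_2\end{pmatrix}+\frac vm
   \;=\;P+\frac vm,\\
ASR&=\begin{pmatrix}-p_2+mq_2+(q_1+p_2)\\q_2\end{pmatrix}+\frac{Sv}m
   \;=\;Q+\frac{Sv}m.
\end{align*}
Let $m\to\infty$. The pair $(AR,ASR)$ tends to $(P,Q)$. In particular it
eventually lies in $\Omega$, and then $R$ has order at least $3$. The
points $\Phi(t,AR,ASR)$ lie on the curves $C_R$ by (\ref{oncurve}), and
they converge to $\Phi(t,P,Q)$.
\end{proof}

\noindent{\bf Remark.} For fixed $t$ and $A$, the point $\Phi(t,AR,ASR)$
depends continuously on $R$. So the theorem remains true if $R$ is
restricted to any set of torsion points that is dense in $T$, for
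instance to the points of odd prime order.

\subsection{The closure in moduli space}

To pass from $H$ to $M_3$ we use a standard fact on curves with
automorphisms, see \cite{Br} and \cite{GH}.

\begin{known}
\label{locus}
Fix an effective, orientation preserving action of a finite group on a
closed surface of genus $g\ge2$, with quotient of genus $h$ and $k$
branch points. The Riemann surfaces that carry a topologically equivalent
holomorphic action form a closed irreducible subvariety of $M_g$ of
dimension $3h-3+k$.
\end{known}

\begin{cor}
The closure of the union of the curves $C(D_R)$ in $M_3$ is $\pi(H)$. It
is an irreducible variety of dimension $3$, and its points are the
curves {\rm(\ref{eq})}.
\end{cor}

\begin{proof}
The set $\Omega$ is the complement of finitely many $2$-tori in a
$4$-torus, so it is connected. Hence the actions of
$\langle\sigma,\tau\rangle$ on the curves (\ref{eq}) are all
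topologically equivalent. They have $h=0$ and $k=6$. Conversely, for any
holomorphic action of this kind, $\tau$ induces on the genus $1$ curve
$X/\langle\sigma\rangle$ an involution with a fixed point, which is
$[-1]$ for that origin. It fixes no branch point, so $(X,\sigma)\in H$.
By Theorem~\ref{locus}, $\pi(H)$ is thus closed and irreducible of
dimension $3$. Now apply Theorem~\ref{dense}.
\end{proof}

\section{The Veech groups of the origamis $D_P$}
\label{VG}

Let $\kappa:X\to T$ be the double covering that defines $D_P$, and let
$\BB=\{\pm P,\pm SP\}$ be its set of branch points. The charts given by
$\kappa$ and by $[n]\circ\kappa$ differ by a scale factor, so we may
compute derivatives in the former. We first find the Veech group for
every point of odd order.

\begin{prop}
\label{stab}
If $P$ has odd order $n\ge3$, then
\[
\Gamma(D_P)=\{A\in\SL(\ZZ)\mid A\BB=\BB\text{ and }AM=M\}.
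\]
This group has index $3$ in the stabilizer of $\BB$ in $\SL(\ZZ)$.
\end{prop}

\begin{proof}
If $A\BB=\BB$ and $AM=M$, then $A\circ\kappa$ and $\kappa$ both have type
$(P,SP)$. By Proposition~\ref{normal}\,a) there is a homeomorphism $f$ of
$X$ with $\kappa\circ f=A\circ\kappa$. It preserves
$X^*=X-\kappa^{-1}(T[n])$ and is affine with derivative $A$.

Conversely, let $f$ be an affine diffeomorphism of $X^*$ with derivative
$A\in\SL(\ZZ)$. It extends to $X$ and permutes the four cone points,
which are the points over $\BB$. The map
$\kappa\circ f-A\circ\kappa:X\to T$ has derivative zero, so it is a
constant $e$, and $A\BB+e=\BB$. Summing over $\BB$ gives $4e=O$. Also
$ne=O$, since $\BB\subset T[n]$. Thus $e=O$ and $A\BB=\BB$. Now
$f\tau f^{-1}$ is a lift of $[-1]$ that fixes the points over $O$ and
$AM$. Of the two lifts $\tau$ and $\sigma\tau$, only $\tau$ fixes a point
over $O$. So $f\tau f^{-1}=\tau$, and $AM=M$.

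Finally, $\mat1n01$ and $\mat10n1$ stabilize $\BB$ and send $M$ to the
other two points of order $2$. So the orbit of $M$ under the stabilizer
of $\BB$ has three elements.
\end{proof}

\begin{thm}
\label{vg}
Let $n\ge3$ be odd and $P=\frac1n(p,q)$, where $p^2+q^2$ is prime to $n$.
Then $\Gamma(D_P)$ consists of the matrices $A\in\SL(\ZZ)$ with
\[
A\equiv\pm I\text{ or }\pm S\pmod n
\qquad\text{and}\qquad
A\equiv I\text{ or }S\pmod 2.
\]
\end{thm}

\begin{proof}
We apply Proposition~\ref{stab}. The condition modulo $2$ is equivalent
to $AM=M$, and the condition modulo $n$ implies $A\BB=\BB$.

Suppose conversely that $A\BB=\BB$. After multiplying $A$ by a power of
$S$ we may assume $AP=P$. Then $A(-P)=-P$, and hence $ASP=\pm SP$. The
points $P$ and $SP$ form a basis of $T[n]\cong(\ZZ/n\ZZ)^2$, since their
determinant is $p^2+q^2$. In this basis $A$ is $\mat100{\pm1}$. As
$\det A=1$ and $n\ge3$, the sign is $+$, and $A\equiv I\pmod n$.
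\end{proof}

\noindent{\bf Remark.} The arXiv version of \cite{comb} states the index
$3$ property with no assumption on $n$, but the proof there uses that $n$
is odd. Some such assumption is necessary. Take $P=(\frac18,0)$, and let
$g(u)=Au+e$ with $A\in\SL(\ZZ)$ preserve $\BB$. As above $4e=O$, so $A$
preserves $4\BB=\{(\frac12,0),(0,\frac12)\}$ and fixes $M$. Being
symmetric about both $O$ and $e$, the set $\BB$ is invariant under
translation by $2e$. No two of its points differ by a point of order $2$,
so $2e=O$. Thus $\tau$ and $\sigma\tau$ are also the lifts of $[-1]$ for
$g\circ\kappa$, and their fixed points lie over the two cosets of
$\{O,M\}$ in $T[2]$. Hence $g\circ\kappa$ has type $(P,SP)$, and $g$
lifts to $X$. In this example the index is $1$.

\end{document}
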